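\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob}{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lm}{\mathfrak{m}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Wc}{W}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\SO}{SO}

\begin{document}

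\title{Polynomial curvature estimates for homogeneous Ricci flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every locally homogeneous Riemannian $n$-manifold satisfies $|\Rm|\le Cn^{13}|\Ric|$, where $C$ is an absolute constant. The proof is carried out in the Lie algebra of Killing fields. It thereby solves the problem of B\"ohm, Lafuente and Simon of proving their gap theorem algebraically. As a consequence, the constants in their curvature estimates for homogeneous Ricci flows grow at most polynomially with the dimension.

Polynomial growth cannot be avoided: we construct compact homogeneous spaces with $|\Rm|\ge cn^{1/10}|\Ric|>0$.
\end{abstract}

\maketitle

By a theorem of Alekseevskii and Kimel'fel'd \cite{AK}, extended to locally homogeneous spaces by Spiro \cite{Sp}, a homogeneous space with vanishing Ricci tensor is flat. B\"ohm, Lafuente and Simon \cite{BLS} found a uniform version of this fact, their Gap Theorem: on homogeneous spaces of dimension $n$ one has $|\Rm|\le C(n)|\Ric|$. They deduced that along a homogeneous Ricci flow on $[a,b]$ the final curvature is at most $C(n)$ times the larger of $(b-a)^{-1}$ and the increase of the scalar curvature. These estimates underlie the blow-down analysis of immortal solutions in \cite{BL} and of ancient solutions in \cite{KP}. The compactness theory behind them was developed further in \cite{Pe}.

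The argument in \cite{BLS} is by contradiction and relies on \cite{Sp}. It gives no information on the size of $C(n)$, and we know of no later bound. In this paper we prove that the optimal constant grows polynomially. Throughout, $n\ge2$, the letters $c,C$ denote positive \emph{absolute} constants, and $|\cdot|$ is the Euclidean norm of all components of a tensor in an orthonormal basis.

\begin{mainthm}\label{main:flow}
Every homogeneous Ricci flow $(M^n,g(t))_{t\in[a,b]}$ satisfies
\[
 |\Rm(g(b))|\le\max\Big\{\frac1{8(b-a)}\,,\ Cn^{26}\big(\scal(g(b))-\scal(g(a))\big)\Big\}.
\]
\end{mainthm}

This gives polynomial Type I and Type III constants for solutions with finite extinction time, for immortal solutions and for ancient solutions.

\begin{maincor}\label{main:cor}
A homogeneous Ricci flow defined on $(t_-,t_+)$, where $-\infty\le t_-<t_+\le\infty$, satisfies
\[
 |\Rm(g(t))|\le Cn^{27}\Big(\frac1{t-t_-}+\frac1{t_+-t}\Big).
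\]
\end{maincor}

Both statements follow, by the argument of \cite{BLS}, from our central result.

\begin{mainthm}[Polynomial Gap Theorem]\label{main:gap}
Every locally homogeneous Riemannian manifold $(M^n,g)$ satisfies
\[
 |\Rm(g)|\le Cn^{13}\,|\Ric(g)|.
\]
\end{mainthm}

An algebraic proof of the Gap Theorem was asked for in \cite{BLS}, where it is noted that none was known even for the theorem of Alekseevskii and Kimel'fel'd. Our proof uses only linear algebra in the Lie algebra of Killing fields and the minimization of one function on the finite-dimensional space of its scalar products. In particular, it does not use \cite{AK} or \cite{Sp}.

In the examples of \cite{BLS} the ratio $|\Rm|/|\Ric|$ stays bounded as $n\to\infty$, so one might hope for estimates that do not involve the dimension at all. These are false.

\begin{mainthm}\label{main:lower}
\textup{(a)} For every $n$ there is a compact homogeneous space $(M^n,g)$ with $|\Rm(g)|\ge cn^{1/10}|\Ric(g)|>0$.

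\textup{(b)} Let $A>0$ and $B\ge1$. If all homogeneous Ricci flows of dimension $n$ satisfy
\[
 |\Rm(g(b))|\le\max\big\{\tfrac A{b-a},\,B\big(\scal(g(b))-\scal(g(a))\big)\big\},
\]
then $e^{24A}B\ge cn^{1/5}$.
\end{mainthm}

Thus the smallest constant $C_n$ with $|\Rm|\le C_n|\Ric|$ on all homogeneous $n$-manifolds satisfies
\[
 cn^{1/10}\le C_n\le Cn^{13}.
\]
For $n\ge4$ the Weyl tensor obeys $|\Rm|^2-|\Wc|^2=\frac4{n-2}|\Ric_0|^2+\frac2{n(n-1)}\scal^2$. Hence the optimal gap $\epsilon(n)$ in the inequality $|\Wc|\le(1-\epsilon(n))|\Rm|$ lies between $cn^{-27}$ and $Cn^{-6/5}$.

The proof of Theorem \ref{main:gap} has three steps. First we find a scalar product on the Lie algebra for which the adjoint representation is almost skew-symmetric. This is an algebraic form of the theory of harmonic metrics on flat bundles \cite{Co} and of the Bochner formula of Eells and Sampson \cite{ES}. Next we pair the Ricci tensor with weights built from the eigenvalues of $g$ with respect to such a scalar product. Precedents are B\"ohm's algebraic proof of Bochner's theorem \cite{Bo}, which uses the largest eigenvalue, and the weights coming from geometric invariant theory in \cite{La} and \cite{BL}. Our weights do not see the very short directions, so in the last step we show that these almost commute. A qualitative counterpart of this step is the collapse along tori in \cite{KP}.

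Our two exponents do not match, and the following question remains open.

\begin{prob}
Determine $\lim_{n\to\infty}\log C_n/\log n$, if it exists.
\end{prob}

Section \ref{sec:inv} sets up the algebraic framework. The three steps occupy Sections \ref{sec:harm}, \ref{sec:weights} and \ref{sec:collapse}, and the proof of Theorem \ref{main:gap} is completed at the end of Section \ref{sec:collapse}. Theorem \ref{main:flow} and Corollary \ref{main:cor} are derived in Section \ref{sec:flow}, and Theorem \ref{main:lower} is proved in Section \ref{sec:lower}.

\section{Invariant tensors on locally homogeneous spaces}\label{sec:inv}

In this section we describe a locally homogeneous space by finite-dimensional data and collect the identities needed later. We write $x\lesssim y$ for $x\le Cy$. The constants in $O(\cdot)$ are absolute as well, and $|\cdot|_{\op}$ is the operator norm.

Fix $o\in M$ and put $V=T_oM$. Let $\Lg$ be the Lie algebra of germs of Killing fields at $o$, with the negative of the usual bracket. For $X\in\Lg$ let $\bar X\in V$ and $\Lambda_X\in\so(V)$ be the values of $X$ and $\nabla X$ at $o$. The map $X\mapsto\bar X$ is onto, and we call its kernel $\Lh$. The map $X\mapsto(\bar X,\Lambda_X)$ is injective, so $d:=\dim\Lg\le n^2$. Moreover,
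\begin{equation}\label{eq:nomizu}
 \overline{[X,Y]}=\Lambda_X\bar Y-\Lambda_Y\bar X,\qquad
 R(\bar X,\bar Y)=[\Lambda_X,\Lambda_Y]-\Lambda_{[X,Y]}.
\end{equation}
See \cite{Ko}, \cite{No} for these facts. We put $K=|\Rm|$ and fix any $\eps>0$ with $\eps\ge|\Ric|$.

A \emph{connection} on a Euclidean space $W$ is a linear map $\omega:\Lg\to\so(W)$ with $[\omega_Z,\omega_X]=\omega_{[Z,X]}$ for $Z\in\Lh$, $X\in\Lg$. Its curvature is $F(\bar X,\bar Y)=[\omega_X,\omega_Y]-\omega_{[X,Y]}$. An element $S\in W$ is \emph{invariant} if $\omega_ZS=0$ for all $Z\in\Lh$, and then we set $\nabla_{\bar X}S=\omega_XS$. Connections induce connections on tensor products, where on $V$ we always use $\Lambda$. In particular $\nabla S$ is invariant again. The Leibniz rule and the Ricci and Bianchi identities hold as usual, and scalars have zero derivative.

A scalar product $N$ on $\Lg$ is \emph{invariant} if $\ad\Lh$ is skew-symmetric for it. We then decompose
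\[
 \ad X=\omega_X+\theta_X
\]
into its skew-symmetric and symmetric parts. The latter depends only on $\bar X$. For an orthonormal basis $(e_i)$ of $V$ we write $\theta_i=\theta_{e_i}$, and we put
\[
 \Theta(N)^2=|\theta|^2=\sum_i|\theta_i|^2,
\]
where the norms are taken with respect to $N$. This number does not change if $N$ is scaled. The Jacobi identity splits into
\begin{equation}\label{eq:jacobi}
 [\omega_X,\omega_Y]-\omega_{[X,Y]}=-[\theta_X,\theta_Y],\qquad
 [\omega_X,\theta_Y]-[\omega_Y,\theta_X]=\theta_{[X,Y]}.
\end{equation}
So $\omega$ is a connection on $\Lg$ with curvature $F_{ij}=-[\theta_i,\theta_j]$, the tensor $\theta$ is invariant, and $\nabla_i\theta_j=\nabla_j\theta_i$.

Our reference scalar products are $N_r(X,X)=|\bar X|^2+r^2|\Lambda_X|^2$ for $r>0$. By \eqref{eq:nomizu},
\[
 N_r([X,Y],Y)=-\la\Lambda_Y\bar X,\bar Y\ra-r^2\la R(\bar X,\bar Y),\Lambda_Y\ra .
\]
Hence $N_r$ is invariant, and the corresponding symmetric parts $\theta^r$ satisfy
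\begin{equation}\label{eq:thetar}
 |\theta^r_v|\le\tfrac{\sqrt n}r|v|+r|R(v,\cdot)|,\qquad \Theta(N_r)\le\tfrac nr+rK.
\end{equation}

Define $H\in V$ by $\la H,\bar X\ra=\tr\ad X$. It is an invariant vector.

\begin{lem}\label{lem:H}
Every invariant $\xi\in V$ has $\dv\xi=-\la H,\xi\ra$. Furthermore,
\[
 |H|^2\le n\eps\qquad\text{and}\qquad|\nabla H|\le\sqrt n\,\eps .
\]
\end{lem}

\begin{proof}
Lift $\xi$ to the $N_1$-orthogonal complement of $\Lh$. The lift commutes with $\Lh$, and \eqref{eq:nomizu} gives
\begin{equation}\label{eq:nablaxi}
 \nabla_{\bar X}\xi=\Lambda_\xi\bar X-\overline{[\xi,X]}.
\end{equation}
Taking the trace proves the first claim. Since $\tr\ad$ vanishes on $[\Lg,\Lg]$, the tensor $\nabla H$ is symmetric, and Bochner's formula reduces to $|\nabla H|^2=-\Ric(H,H)$. Thus $|H|^4=(\dv H)^2\le n|\nabla H|^2\le n\eps|H|^2$, which gives both bounds.
\end{proof}

To integrate by parts without differentiating $\Ric$, we use a tensor familiar from the Gauss--Bonnet integrand, cf.\ \cite{Lo}. With $R_{ijkl}=\la R(e_i,e_j)e_k,e_l\ra$ let
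\[
 P_{ijkl}=R_{ijkl}-\Ric_{il}g_{jk}-\Ric_{jk}g_{il}+\Ric_{ik}g_{jl}+\Ric_{jl}g_{ik}.
\]
Since the scalar curvature is constant, the contracted Bianchi identities give
\begin{equation}\label{eq:P}
 \sum_i\nabla_iP_{ijkl}=0,\qquad |P-R|\le4\sqrt n\,\eps .
\end{equation}

\section{Almost harmonic scalar products}\label{sec:harm}

In this section we bound $\Theta_0:=\inf_N\Theta(N)$, the infimum being taken over all invariant scalar products. We then show that an almost optimal $N$ can be found at a controlled distance from $N_1$.

Any two invariant scalar products are related by $N'=N(e^{2S}\cdot,\cdot)$ with $S$ symmetric and invariant. The number $\dist(N,N')=|S|$ is their distance in the symmetric space of all scalar products. Take an $N$-orthonormal eigenbasis of $S$, with eigenvalues $s_a$, and rescale it to an $N'$-orthonormal basis. In these bases the symmetric part $\theta'$ belonging to $N'$ has entries
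\begin{equation}\label{eq:cosh}
 \theta'_{ab}=\theta_{ab}\cosh(s_a-s_b)+\omega_{ab}\sinh(s_a-s_b),
\end{equation}
while $(\nabla S)_{ab}=-(s_a-s_b)\,\omega_{ab}$. Here we suppress the argument $X\in\Lg$.

\begin{prop}\label{prop:theta}
If $K\ge n^3\eps$, then $\Theta_0^2\lesssim n^{3/2}\sqrt{K\eps}$.
\end{prop}

\begin{proof}
Fix $r>0$. For $\sigma>0$ let $N$ minimize $\Theta^2+\sigma\dist(\cdot,N_r)^2$ among invariant scalar products, and write $N_r=N(e^{2S}\cdot,\cdot)$. Comparison with any fixed scalar product shows that $\Theta=\Theta(N)\to\Theta_0$ and $\sigma|S|^2\to0$ as $\sigma\to0$. Define a symmetric invariant endomorphism $\tau$ by
\[
 \la\tau,S'\ra=\la\theta,\nabla S'\ra\qquad\text{for all symmetric invariant }S'.
\]
By \eqref{eq:cosh} the derivative of $\Theta^2$ in the direction $S'$ is $-2\la\tau,S'\ra$. Minimality and the triangle inequality for $\dist$ give $|\tau|\le\sigma|S|$. So $|\tau|$ and $|\tau||S|$ are $o(1)$ as $\sigma\to0$.

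We start with the Bochner formula. Since $|\theta|^2$ is a scalar and $\nabla\theta$ is symmetric, $|\nabla\theta|^2=-\sum\la\nabla_i\nabla_j\theta_i,\theta_j\ra$. Commute the derivatives and use $\la[F_{ij},\theta_i],\theta_j\ra=|F_{ij}|^2$. This yields
\[
 |\nabla\theta|^2+|F|^2=-\sum_{i,j}\Ric_{ij}\la\theta_i,\theta_j\ra-\la\tau,\dv\theta\ra
 \le\eps\Theta^2+\sqrt n\,|\tau||\nabla\theta|,
\]
and therefore
\begin{equation}\label{eq:ES}
 |\nabla\theta|^2+|F|^2\le2\eps\Theta_0^2+o(1).
\end{equation}

Next put $\Omega_{ijk}=\sum_lR_{ijkl}\theta_l$ and $\Omega'_{ijk}=\sum_lP_{ijkl}\theta_l$, so that $|\Omega-\Omega'|\lesssim\sqrt n\,\eps\Theta$. The Ricci identity says
\[
 \Omega_{ijk}=[F_{ij},\theta_k]-\nabla_i\nabla_j\theta_k+\nabla_j\nabla_i\theta_k.
\]
For the invariant vector $\xi_i=\sum_{j,k}\la\Omega'_{ijk},\nabla_j\theta_k\ra$, equation \eqref{eq:P} gives
\[
 \sum\la\Omega'_{ijk},\nabla_i\nabla_j\theta_k\ra=\dv\xi-\sum P_{ijkl}\la\nabla_i\theta_l,\nabla_j\theta_k\ra .
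\]
Pairing the Ricci identity with $\Omega'$ and using Lemma \ref{lem:H}, we get
\[
 |\Omega'|^2\lesssim|\Omega'|\big(\sqrt n\,\eps\Theta+|F|\Theta+|H||\nabla\theta|\big)+|P||\nabla\theta|^2.
\]
By assumption $n\eps$, $|H|^2$ and $|P|$ are all $\lesssim K$. So \eqref{eq:ES} implies
\begin{equation}\label{eq:Omega}
 |\Omega|^2\lesssim\eps\Theta_0^2(K+\Theta_0^2)+o(1).
\end{equation}

Finally we compare $N$ with $N_r$. Put $z=s_a-s_b$ and read $z/\sinh z$ as $1$ at $z=0$. By \eqref{eq:cosh},
\[
 \la\tau,S\ra=\sum_{i,a,b}\frac z{\sinh z}\Big((\theta_i)_{ab}^2\cosh z-(\theta_i)_{ab}(\theta^r_i)_{ab}\Big)
 \ge\Theta^2-\sum_i|\theta_i||\theta^r_i| .
\]
Choose the basis $(e_i)$ so that the $\theta_i$ are pairwise orthogonal. Then $|\Omega|^2=\sum_i|\theta_i|^2|R(e_i,\cdot)|^2$, and \eqref{eq:thetar} gives
\[
 \Theta^2\le\tfrac nr\Theta+r\sqrt n\,|\Omega|+o(1).
\]
Letting $\sigma\to0$ and using \eqref{eq:Omega}, we obtain $\Theta_0\lesssim n/r+r\sqrt{n\eps(K+\Theta_0^2)}$ for every $r>0$. The best choice of $r$ gives $\Theta_0^2\lesssim n^{3/2}\sqrt{\eps(K+\Theta_0^2)}$. Hence $\Theta_0^2\lesssim n^{3/2}\sqrt{K\eps}+n^3\eps$, and the claim follows.
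\end{proof}

The next lemma is in the spirit of Bochi's inequality for the joint spectral radius; see \cite[Lemma 2]{Bc} and \cite{Br}.

\begin{lem}\label{lem:short}
Let $L=n+K$. For every invariant scalar product $N'$ there is an invariant scalar product $N$ with
\[
 \Theta(N)\le\Theta(N')+1\qquad\text{and}\qquad L^{-2d}N_1\le N\le N_1 .
\]
\end{lem}

\begin{proof}
Write $N'=N_1(e^{2S}\cdot,\cdot)$, with eigenvalues $s_1\le\dots\le s_d$. Define $\tilde s_a$ by $\tilde s_d=0$ and $\tilde s_{a+1}-\tilde s_a=\min\{s_{a+1}-s_a,\log L\}$. The corresponding operator $\tilde S$ is a function of $S$. So $N=N_1(e^{2\tilde S}\cdot,\cdot)$ is invariant, and it satisfies the second assertion.

Let $a\ge b$, $z=s_a-s_b$ and $\tilde z=\tilde s_a-\tilde s_b$. By \eqref{eq:cosh}, the $(a,b)$ entries of the symmetric parts for $N_1$, $N$ and $N'$ are the values at $0$, $\tilde z$ and $z$ of a function $p$ with $p''=p$. Either $\tilde z=z$, or $\log L\le\tilde z<z$. In the second case
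\[
 |p(\tilde z)|=\Big|\frac{\sinh(z-\tilde z)}{\sinh z}\,p(0)+\frac{\sinh\tilde z}{\sinh z}\,p(z)\Big|\le\frac{|p(0)|}L+|p(z)| .
\]
Thus $\Theta(N)\le\Theta(N_1)/L+\Theta(N')$, and $\Theta(N_1)\le L$ by \eqref{eq:thetar}.
\end{proof}

\section{A weighted Bochner estimate}\label{sec:weights}

In this section we introduce an energy $E$ that dominates the curvature, and we bound a weighted version of it.

If $K<n^3\eps$, then $K\le n^{13}\eps$, which is the estimate we are after. So here and in the next section we assume $K\ge n^3\eps$, and we scale the metric so that
\begin{equation}\label{eq:normal}
 K\eps=\tfrac1n,\qquad\text{hence}\qquad K\ge n.
\end{equation}
By Proposition \ref{prop:theta} and Lemma \ref{lem:short}, followed by a scaling of $N$, we can fix an invariant $N$ with
\begin{equation}\label{eq:N}
 \Theta(N)^2\lesssim n,\qquad K^{-5}(2K)^{-d}|X|_{N_1}\le|X|_N\le K^{-5}|X|_{N_1}.
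\end{equation}
From now on $\omega$ and $\theta$ refer to this $N$. We define another scalar product $Q$ on $\Lg$ by
\begin{equation}\label{eq:Q}
 \|X\|^2=Q(X,X)=|\ad X|_N^2+|X|_N^2=|\omega_X|^2+|\theta_X|^2+|X|_N^2 .
\end{equation}
It satisfies $\|[X,Y]\|\le2\|X\|\|Y\|$. Write $\ad X=\kappa_X+\rho_X$, with $\kappa_X$ skew-symmetric and $\rho_X$ symmetric for $Q$. From
\[
 Q([X,Y],Y)=\la[\theta_X,\ad Y],\ad Y\ra+N(\theta_XY,Y)
\]
we see that $Q$ is invariant and that
\begin{equation}\label{eq:rho}
 |\rho_X|_{\op}\le2\min\{|\theta_X|,\|X\|\},\qquad|\kappa_X|_{\op}\le2\|X\|.
\end{equation}

Let $\Lm$ be the $Q$-orthogonal complement of $\Lh$, identified with $V$. Choose a $g$-orthonormal basis $(e_i)$ of $\Lm$ and numbers $y_1\ge\dots\ge y_n>0$ such that the vectors $f_i=y_ie_i$ are $Q$-orthonormal. The span of the $f_i$ with a given value of $y_i$ is preserved by $\ad\Lh$. By \eqref{eq:N},
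\begin{equation}\label{eq:ymax}
 y_1\le K^5(2K)^d .
\end{equation}
With $\kappa_i=\kappa_{e_i}$ and $\rho_i=\rho_{e_i}$ we put
\[
 c_{ijk}=\la\overline{[e_i,e_j]},e_k\ra,\qquad\kappa_{ijk}=Q(\kappa_if_j,f_k),\qquad\rho_{ijk}=Q(\rho_if_j,f_k).
\]
Then
\begin{equation}\label{eq:c}
 \kappa_{ijk}+\rho_{ijk}=\frac{y_j}{y_k}\,c_{ijk}=\frac1{y_i}\,Q([f_i,f_j],f_k).
\end{equation}
Letting $Z$ run through a $Q$-orthonormal basis of $\Lh$, we also put
\[
 I_i=\sum_Z\|[e_i,Z]\|^2,\qquad\beta_i^2=\sum_j\|\rho_if_j\|^2 .
\]
By \eqref{eq:rho} and \eqref{eq:N},
\begin{equation}\label{eq:beta}
 \beta_i^2\le4n\min\{|\theta_i|^2,y_i^{-2}\},\qquad\sum_i\beta_i^2\lesssim n^2 .
\end{equation}

A \emph{triple} is a sequence of indices $i\le j\le k$. When discussing a single triple we rename its entries $1,2,3$, so that $y_1\ge y_2\ge y_3$. We then write
\begin{gather*}
 a_1=c_{231},\qquad a_2=c_{312},\qquad a_3=c_{123},\\
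 s=(y_2/y_1)^2,\qquad t=(y_3/y_1)^2,\qquad u=1-s,\qquad \cE=(u^2+t)\,a_1^2\le a_1^2 .
\end{gather*}
Let $b\ge0$ be such that $b^2$ is the sum of $\rho_{ijk}^2+Q([f_i,f_j],f_k)^2$ over the permutations $(i,j,k)$ of the triple. Summing over all triples gives
\begin{equation}\label{eq:b}
 \sum b^2\lesssim n^2 .
\end{equation}
Symmetrizing \eqref{eq:c} in $j,k$, we find
\begin{equation}\label{eq:a23}
 a_2=sa_1+2\sqrt s\,\rho_{312},\qquad a_3=ta_1-2\sqrt t\,\rho_{213},\qquad|\rho_{213}|\le b\min\{1,y_2^{-1}\}.
\end{equation}
The \emph{energy} is
\[
 E=n^2+\sum_{i\le j\le k}\cE_{ijk}+\sum_iI_i .
\]

The map $f_i\mapsto e_i$ is an $\Lh$-equivariant isometry $(\Lm,Q)\to(V,g)$. We use it to transport the $\Lm\times\Lm$ block of $\kappa_X$ to $V$. The result is a connection $\Lambda'$ on $V$ that agrees with $\Lambda$ on $\Lh$, so $T=\Lambda-\Lambda'$ is an invariant tensor. Let $\Pi_i:\Lm\to\Lh$ be the off-diagonal block of $\kappa_i$.

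\begin{lem}\label{lem:energy}
For every triple,
\begin{equation}\label{eq:kappa}
 |\kappa_{123}|+|\kappa_{231}|+u|\kappa_{312}|\lesssim\sqrt\cE+b .
\end{equation}
Moreover, $|T|^2+\sum_i|\Pi_i|^2\lesssim E$ and $K\lesssim E$.
\end{lem}

\begin{proof}
The Koszul formula reads $\Lambda_{ijk}:=\la\Lambda_{e_i}e_j,e_k\ra=\frac12(c_{ijk}-c_{jki}+c_{kij})$. By \eqref{eq:c} and \eqref{eq:a23}, the following hold up to errors $O(b)$:
\begin{align*}
 \kappa_{123}&\equiv\sqrt{st}\,a_1,&\kappa_{231}&\equiv\sqrt t\,a_1,&\kappa_{312}&\equiv\sqrt s\,a_1,\\
 2\Lambda_{123}&\equiv(t-u)a_1,&2\Lambda_{231}&\equiv(t+u)a_1,&2\Lambda_{312}&\equiv(1+s-t)a_1 .
\end{align*}
This proves \eqref{eq:kappa}. It also gives $2T_{312}\equiv((1-\sqrt s)^2-t)a_1$, so all components of $T$ belonging to the triple are $O(\sqrt\cE+b)$. Next, $Q(\kappa_if_j,Z)=Q(f_j,\rho_iZ-[e_i,Z])$ shows that $|\Pi_i|^2\le2(I_i+\beta_i^2)$. The second assertion now follows from \eqref{eq:beta} and \eqref{eq:b}.

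The curvature of $\kappa$ is $-[\rho_i,\rho_j]$. Taking the $\Lm\times\Lm$ block, we see that the curvature $R'$ of $\Lambda'$ satisfies $|R'_{ij}|\le2\beta_i\beta_j+2|\Pi_i||\Pi_j|$. So $|R'|\lesssim E$. On the other hand,
\[
 R_{ij}=R'_{ij}+\nabla_iT_j-\nabla_jT_i-[T_i,T_j].
\]
Pair this with $P$. By \eqref{eq:P} the derivative terms give $2\dv\xi$, where $\xi_i=\sum P_{ijkl}T_{jkl}$. Hence Lemma \ref{lem:H} yields
\[
 |P|^2\lesssim|P|\big(|P-R|+E+|H|\sqrt E\,\big)\lesssim|P|E ,
\]
and $K\lesssim E$ follows from \eqref{eq:P}.
\end{proof}

Our weights are $w_i=w(y_i)$, where
\[
 w(y)=\sqrt y\quad(y\le1),\qquad w(y)=1+\tfrac12\log y\quad(y\ge1).
\]
The function $w$ is increasing and concave, with $yw'(y)=\frac12\min\{w(y),1\}$. To a triple we attach
\[
 \cF=w_1\big(a_1^2-(a_2-a_3)^2\big)+w_2\big(a_2^2-(a_3-a_1)^2\big)+w_3\big(a_3^2-(a_1-a_2)^2\big).
\]
The three brackets are twice the principal Ricci curvatures of a unimodular three-dimensional Lie group \cite{Mi}.

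\begin{lem}\label{lem:triple}
With $\hat w=\min\{w_1,1\}$, every triple satisfies $\cF\ge\frac1{80}\hat w\,\cE-Cb^2$.
\end{lem}

\begin{proof}
Suppose first that $y_3\ge\frac1{64}$. Expanding,
\begin{align*}
 \cF={}&(w_1-w_2-w_3)a_1^2-(w_1-w_2+w_3)a_2^2-(w_1+w_2-w_3)a_3^2\\
 &+2w_1a_2a_3+2w_2a_1a_3+2w_3a_1a_2 .
\end{align*}
By \eqref{eq:c} we have $|a_i|\le b\,y_i^2/(y_1y_2y_3)$. Also $w_i\lesssim y_i^2$ and $w_1-w_2\le\frac12\log(y_1/y_2)$. Hence all terms but the first are $O(b^2)$. Put $z=y_1/(y_2y_3)$. Then $w_1-w_2-w_3\ge\frac12\log z-C$ and $a_1^2\le z^2b^2$. So
\[
 (w_1-w_2-w_3-1)a_1^2\ge-\max\{0,C+1-\tfrac12\log z\}\,z^2b^2\ge-C'b^2 .
\]
Therefore $\cF\ge a_1^2-Cb^2$, which settles this case.

Now let $y_3<\frac1{64}$, so that $w_3\le\min\{\hat w,\frac18\}$. We write
\begin{equation}\label{eq:F3}
\begin{split}
 \cF={}&(w_1-w_2)\big(a_1^2-(a_2-a_3)^2\big)+2w_2a_3(a_1+a_2-a_3)\\
 &+w_3\big(a_3^2-(a_1-a_2)^2\big).
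\end{split}
\end{equation}
Let $\cF_0$ be the value of this expression at $a_2=sa_1$, $a_3=ta_1$. Since $1+s-t\ge1$,
\begin{align*}
 \cF_0&=\Big((1+s-t)\big((w_1-w_2)u+(w_1+w_2)t\big)+w_3(t^2-u^2)\Big)a_1^2\ \ge\ Ga_1^2,\\
 G&:=(w_1-w_2)u+(w_1+w_2)t-w_3u^2 .
\end{align*}
We claim that $G\ge\frac1{40}\hat w(u^2+t)$. If $y_1>1$, concavity gives $w_1-w_2\ge\frac12(1-\sqrt s)\ge\frac u4$, and so $G\ge\frac18u^2+t$. If $y_1\le1$, put $\sigma=s^{1/4}$. Then $G/w_1=\alpha+\gamma-t^{1/4}u^2$, where
\[
 \alpha=\frac{u^2}{(1+\sigma)(1+\sigma^2)},\qquad\gamma=(1+\sigma)t .
\]
We have
\[
 (1+\sigma)^2(1+\sigma^2)^3u^2\le2(1+\sigma^2)^6(1-\sigma^2)^2<6,
\]
the middle term being largest at $\sigma^2=\frac12$. By the inequality of arithmetic and geometric means,
\[
 (\alpha+\gamma)^4\ge\tfrac{256}{27}\alpha^3\gamma\ge\tfrac{256}{162}\,tu^8 .
\]
Thus $t^{1/4}u^2\le\frac9{10}(\alpha+\gamma)$, and $G/w_1\ge\frac1{10}(\alpha+\gamma)\ge\frac1{40}(u^2+t)$. This proves the claim.

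It remains to estimate $\cF-\cF_0$. The definition of $w$ gives
\[
 (w_1-w_2)s\le\hat wu,\qquad w_2\min\{1,y_2^{-1}\}\le\hat w,\qquad w_2\sqrt t\le\hat w .
\]
For the first of these we used $s\log\frac1s\le u$, and for the last $y_3\le1$. By \eqref{eq:a23}, the three terms of \eqref{eq:F3} therefore differ from those of $\cF_0$ by at most a constant times
\[
 \hat wu\big(|a_1|b+b^2\big),\qquad\hat w\sqrt t\big(|a_1|b+b^2\big),\qquad\hat w\big((u+t)|a_1|b+b^2\big),
\]
respectively. Hence $|\cF-\cF_0|\lesssim\hat w(\sqrt\cE\,b+b^2)$, and Young's inequality finishes the proof.
\end{proof}

\begin{prop}\label{prop:weighted}
We have
\[
 \sum_{i\le j\le k}\min\{\sqrt{y_i},1\}\,\cE_{ijk}+\sum_i\min\{\sqrt{y_i},1\}\,I_i\lesssim n^2 .
\]
\end{prop}

\begin{proof}
Let $\mathrm B$ be the Killing form of $\Lg$. The Ricci formula \cite[Corollary 7.38]{Be}, which is an algebraic consequence of \eqref{eq:nomizu}, states that
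\[
 \Ric_{kk}=-\tfrac12\sum_{i,j}c_{kij}^2-\tfrac12\mathrm B(e_k,e_k)+\tfrac14\sum_{i,j}c_{ijk}^2-\la\overline{[H,e_k]},e_k\ra .
\]
By \eqref{eq:nablaxi} the last term, including its sign, equals $(\nabla H)_{kk}$. Since $[e_k,\Lh]\subset\Lm$,
\[
 \mathrm B(e_k,e_k)=\sum_{i,j}c_{kij}c_{kji}+2\sum_ZQ([e_k,[e_k,Z]],Z),
\]
and
\[
 -\sum_ZQ([e_k,[e_k,Z]],Z)=I_k-2\sum_ZQ([e_k,Z],\rho_kZ)\ge\tfrac12I_k-2\beta_k^2 .
\]
Consequently,
\[
 \Ric_{kk}-(\nabla H)_{kk}\ge\tfrac14\sum_{i,j}\big(c_{ijk}^2-(c_{kij}+c_{kji})^2\big)+\tfrac12I_k-2\beta_k^2 .
\]
Multiply by $w_k$ and sum over $k$. The double sums combine to $\sum\nu_{ijk}\cF_{ijk}$, taken over all triples, with $\nu_{ijk}\in\{\frac12,\frac14,\frac1{12}\}$. By \eqref{eq:beta} we have $\sum w_k\beta_k^2\lesssim n^2$; here one treats $y_k\le1$ and $y_k>1$ separately. By \eqref{eq:ymax} all weights are $\lesssim n^2\log K$. So Lemma \ref{lem:H} and \eqref{eq:normal} bound the left-hand side by
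\[
 Cn^2\log K\cdot n\eps=Cn^2K^{-1}\log K\lesssim n^2 .
\]
The proposition now follows from Lemma \ref{lem:triple} and \eqref{eq:b}.
\end{proof}

\section{Collapsed directions}\label{sec:collapse}

Proposition \ref{prop:weighted} says little about directions in which $y_i$ is very small. In this section we show that these directions carry at most half of the energy, and then we prove Theorem \ref{main:gap}.

We begin with a lemma on matrices. Roughly, it says that a large commutator cannot lie in an almost abelian subspace that is almost preserved by both factors. The grouping of nearby eigenvalues in its proof is a standard device for almost commuting matrices, cf.\ \cite{PS}.

\begin{lem}\label{lem:matrix}
Let $r\ge1$, and let $\Psi$ be a linear operator on $\so(d)$ with $|\Psi|_{\op}\le1$ and
\[
 |[\Psi U_1,\Psi U_2]|\le\tfrac1{100}r^{-3/2}|U_1||U_2|\qquad\text{for all }U_1,U_2\in\so(d).
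\]
If $A,B\in\so(d)$ have rank at most $r$, then $U=[A,B]$ satisfies
\[
 |U|\lesssim r^{3/2}|U-\Psi U|+r^{9/2}\,|[\Psi,\ad A]|\,|[\Psi,\ad B]| .
\]
\end{lem}

\begin{proof}
We may assume that $\zeta:=|U-\Psi U|\le\frac1{400}r^{-3/2}|U|$. Choose any $\mu_A>200r^{3/2}|[\Psi,\ad A]|$. We work in a unitary eigenbasis of $A$, with eigenvalues $\sqrt{-1}\,\alpha_a$. Let $U^A$ be the part of $U$ made of the entries with $|\alpha_a-\alpha_b|>\mu_A$.

Keep $0$ fixed, and shorten to length $\mu_A$ every gap longer than $\mu_A$ between consecutive points of the symmetric set $\{0\}\cup\{\alpha_a\}$. The new numbers $\alpha'_a$ define a matrix $A'\in\so(d)$ with $|A'|\le r^{3/2}\mu_A$, and
\begin{equation}\label{eq:gaps}
 \min\{\alpha_a-\alpha_b,\mu_A\}\le\alpha_a'-\alpha_b'\le\alpha_a-\alpha_b\qquad\text{if }\alpha_a\ge\alpha_b .
\end{equation}
Let $\chi(x)=\max\{-1,\min\{1,x/\mu_A\}\}$, and let $J$ multiply the $(a,b)$ entry of a matrix by $\sqrt{-1}\,\chi(\alpha_a-\alpha_b)$. Since $\chi$ is odd, $J$ is an odd real polynomial in $\ad A$, and it preserves $\so(d)$. Clearly $|J|_{\op}\le1$. Computing in an eigenbasis of $\ad A$, we find $|[\Psi,J]|\le|[\Psi,\ad A]|/\mu_A$. By \eqref{eq:gaps},
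\[
 \mu_A|U^A|^2\le\la[A',U],JU\ra=\la A',[U,JU]\ra\le r^{3/2}\mu_A\,|[U,JU]| .
\]
Now
\[
 [U,JU]=[\Psi U,\Psi JU]+[U-\Psi U,JU]+[\Psi U,JU-\Psi JU],
\]
and $|JU-\Psi JU|\le\zeta+|[\Psi,J]||U|$. Hence
\[
 |U^A|^2\le\tfrac1{100}|U|^2+r^{3/2}\big(4\zeta+2|[\Psi,J]||U|\big)|U|\le\tfrac3{100}|U|^2 .
\]
So $|U^A|\le\frac14|U|$. Defining $\mu_B$ and $U^B$ in the same way, we also have $|U^B|\le\frac14|U|$.

Comparing entries and using \eqref{eq:gaps} gives $|[A-A',B]|\le|U^A|$. Project $U=[A-A',B]+[A',B]$ onto the eigenspaces of $\ad B$ with eigenvalues of modulus at most $\mu_B$. This gives $|U-U^B|\le|U^A|+\mu_B|A'|$. Therefore $|U|\le2r^{3/2}\mu_A\mu_B$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:collapse}
There is an absolute constant $c_0\in(0,1)$ with the following property. Suppose that $K\ge1/c_0$, and put $y_*=c_0n^{-3}E^{-1/2}$. Then $I_i=0$ whenever $y_i\le y_*/2$, and
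\[
 \sum_{y_i,\,y_j\le y_*/4}\|[e_i,e_j]\|^2\lesssim n^9E^2 .
\]
\end{prop}

\begin{proof}
Put $\eta=c_0n^{-3}$. Until the last line of the proof, the implied constants do not depend on $c_0$, which we take sufficiently small. Let $\Lm_0$ be the span of the $f_i$ with $y_i\le y_*$. Let $\phi$ be the continuous function that equals $1$ on $[0,y_*/2]$, vanishes on $[y_*,\infty)$ and is affine in between. Define $\Phi:\Lg\to\Lm_0$ by $\Phi f_i=\phi(y_i)f_i$ and $\Phi|_\Lh=0$. It commutes with $\ad\Lh$.

We first record three estimates. If $i\le j$, then $i$ is one of the first two entries of the triple formed by $i,j,k$. So $\kappa_{ijk}=O(\sqrt\cE+b)$ by \eqref{eq:kappa}. Together with the bounds for $\Pi_i$ and $\beta_i$, this gives $\sum_{i\le j}\|[e_i,f_j]\|^2\lesssim E$. Since $y_*^2E=\eta^2$, we conclude that
\begin{equation}\label{eq:abelian}
 \|[X,Y]\|\lesssim\eta\|X\|\|Y\|\qquad\text{for }X,Y\in\Lm_0 .
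\end{equation}
Secondly, every triple has $|\phi(y_1)-\phi(y_2)|\le2u$. Hence Lemma \ref{lem:energy} gives
\begin{equation}\label{eq:lambda}
 \sum_i\lambda(e_i)^2\lesssim E,\qquad\text{where}\quad\lambda(X):=|[\kappa_X,\Phi]|+8\sqrt n\,|\theta_X| .
\end{equation}
Thirdly, let $X\in\Lh\oplus\Lm_0$. Then $|\bar X|\le y_*\|X\|$, and so $|\Lambda_X|\le|\Lambda'_X|+|T||\bar X|\lesssim\sqrt n\,\|X\|$ by \eqref{eq:rho} and Lemma \ref{lem:energy}. Since $\sqrt nK^{-5}\le\eta$, it follows from \eqref{eq:N} that
\begin{equation}\label{eq:isom}
 |X|_N+|\theta_X|\lesssim\eta\|X\|\qquad\text{for }X\in\Lh\oplus\Lm_0 .
\end{equation}

We now view $\omega$ as a linear map $(\Lg,Q)\to\so(\Lg,N)$, with adjoint $\omega^*$, and we put
\[
 \Psi=\omega\,\Phi\,\omega^* .
\]
By \eqref{eq:Q} we have $0\le\omega^*\omega\le1$, so $|\Psi|_{\op}\le1$. By \eqref{eq:Q} and \eqref{eq:isom}, the map $\omega$ is almost isometric on $\Lm_0$, and $|\Phi(1-\omega^*\omega)|_{\op}=|(1-\omega^*\omega)\Phi|_{\op}\lesssim\eta$. Hence every $Y\in\Lg$ satisfies
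\begin{equation}\label{eq:transfer}
 |\omega_Y-\Psi\omega_Y|\lesssim\|Y-\Phi Y\|+\eta\|Y\|,\qquad\|Y\|\lesssim|\omega_Y|+\|Y-\Phi Y\| .
\end{equation}
From \eqref{eq:jacobi}, \eqref{eq:abelian} and \eqref{eq:isom} we get $|[\Psi U_1,\Psi U_2]|\lesssim\eta|U_1||U_2|$. So $\Psi$ satisfies the hypothesis of Lemma \ref{lem:matrix} for every $r\le n^2$.

For $X\in\Lg$ let $D=\ad(\omega_X)\circ\omega-\omega\circ\kappa_X$. By \eqref{eq:jacobi} we have $DY=\omega_{\rho_XY}-[\theta_X,\theta_Y]$, so $|D|_{\op}\le4|\theta_X|$. Since
\[
 [\ad\omega_X,\Psi]=\omega[\kappa_X,\Phi]\omega^*+D\Phi\omega^*+\omega\Phi D^*
\]
and $|\Phi|\le\sqrt n$, it follows that $|[\ad\omega_X,\Psi]|\le\lambda(X)$.

Suppose that $\omega_X$ and $\omega_{X'}$ have rank at most $r\le n^2$, and let $Y=[X,X']$. Then $[\omega_X,\omega_{X'}]$ differs from $\omega_Y$ by $[\theta_X,\theta_{X'}]$, which has norm at most $\lambda(X)\lambda(X')$. Apply Lemma \ref{lem:matrix} and \eqref{eq:transfer}, and absorb the term $r^{3/2}\eta\|Y\|\le c_0\|Y\|$. The result is
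\begin{equation}\label{eq:jordan}
 \|Y\|\lesssim r^{3/2}\|Y-\Phi Y\|+r^{9/2}\lambda(X)\lambda(X').
\end{equation}

We use \eqref{eq:jordan} twice. First take $r=n^2$, $X\in\Lh$ and $X'=e_i$ with $y_i\le y_*/2$. Then $\lambda(X)=0$ and $\Phi Y=Y$, so $Y=0$. Thus $e_i$ commutes with $\Lh$, that is, $I_i=0$.

Now let $y_i,y_j\le y_*/4$ and $Y=[e_i,e_j]$. Since $\ad e_i$ and $\ad e_j$ vanish on $\Lh$, their skew-symmetric parts have rank at most $2n$. For $Z\in\Lh$ the map $\ad Z$ is $N$-skew-symmetric, so
\[
 Q(Y,Z)=-\mathrm B([e_i,e_j],Z)+N(Y,Z)=N(Y,Z).
\]
By \eqref{eq:isom}, the $\Lh$-component of $Y$ therefore has norm $\lesssim\eta\|Y\|$. Hence
\[
 \|Y-\Phi Y\|^2\lesssim\eta^2\|Y\|^2+y_*^{-2}\sum_{y_k>y_*/2}c_{ijk}^2 .
\]
For the indices in this sum, $k$ is the first entry of the triple and $u\ge\frac34$, so $c_{ijk}^2\le2\cE$. Insert this into \eqref{eq:jordan} with $r=2n$, absorb the term containing $\eta$, and sum over $i,j$. By \eqref{eq:lambda},
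\[
 \sum_{y_i,\,y_j\le y_*/4}\|[e_i,e_j]\|^2\lesssim n^3y_*^{-2}E+n^9E^2=(c_0^{-2}+1)\,n^9E^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:gap}]
Since $\eps$ is an arbitrary positive number with $\eps\ge|\Ric|$, it suffices to show that $K\lesssim n^{13}\eps$. As explained in Section \ref{sec:weights}, we may assume $K\ge n^3\eps$ and \eqref{eq:normal}. Then $K/\eps=nK^2$, so it is enough to prove $K\lesssim n^6$. In particular, we may assume $K\ge1/c_0$.

Put $y^*=c_1n^{-9/2}E^{-1/2}$, where $c_1\le c_0/4$ is an absolute constant. Then $y^*\le y_*/4<1$. By Proposition \ref{prop:collapse} we have $I_i=0$ for $y_i\le y^*$. Since $c_{jki}=y_iQ([e_j,e_k],f_i)$, the same proposition gives
\[
 \sum_{\substack{i\le j\le k\\ y_i\le y^*}}\cE_{ijk}\le(y^*)^2\sum_{y_j,\,y_k\le y^*}\|[e_j,e_k]\|^2\le Cc_1^2E\le\tfrac12E,
\]
provided that $c_1$ is small. All the remaining terms $\cE_{ijk}$ and $I_i$ occur in Proposition \ref{prop:weighted} with weight at least $\sqrt{y^*}$. Therefore
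\[
 E\lesssim n^2(y^*)^{-1/2}\lesssim n^{17/4}E^{1/4}.
\]
With Lemma \ref{lem:energy} we conclude that $K\lesssim E\lesssim n^{17/3}\le n^6$.
\end{proof}

\section{Estimates along the Ricci flow}\label{sec:flow}

In this section we follow the deduction of the flow estimates in \cite{BLS}, keeping track of the dimension. Along a homogeneous Ricci flow all curvature norms are constant in space. So the usual evolution equations give
\begin{equation}\label{eq:evol}
 \tfrac d{dt}|\Rm|^2\le16|\Rm|^3,\qquad\tfrac d{dt}\scal=2|\Ric|^2\ge\tfrac2n\scal^2 ;
\end{equation}
see \cite{CLN}, in particular Lemma 6.1 there.

\begin{proof}[Proof of Theorem \ref{main:flow}]
Let $K=|\Rm(g(b))|$, and assume that $K>\frac1{8(b-a)}$. By \eqref{eq:evol} we have $|\Rm|\ge K/2$ on $[b-\frac1{8K},b]\subset[a,b]$. On this interval Theorem \ref{main:gap} gives $|\Ric|\ge cn^{-13}K$. Hence
\[
 \scal(g(b))-\scal(g(a))=2\int_a^b|\Ric|^2\,dt\ge\tfrac14c^2n^{-26}K .\qedhere
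\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{main:cor}]
Integrating the second inequality in \eqref{eq:evol} gives
\[
 -\frac n{2(t-t_-)}\le\scal(g(t))\le\frac n{2(t_+-t)} .
\]
Apply Theorem \ref{main:flow} with $b=t$ and $a=\frac12(t+t_-)$. If $t_-=-\infty$, let $a\to-\infty$ instead.
\end{proof}

\section{Lower bounds for the constants}\label{sec:lower}

A minimal hypersurface of a flat space, with second fundamental form $h$, has $|\Ric|=|h^2|$. If its largest principal curvatures have high multiplicity, then $|\Rm|$ is of the much larger order $|h|^2$. Homogeneous hypersurfaces with large multiplicities exist in Hilbert space; see \cite{PT} and \cite{TT}. The examples in this section are finite-dimensional versions of them, with the path space replaced by a high power of a compact group.

\begin{proof}[Proof of Theorem \ref{main:lower}\,\textup{(a)}]
Let $p$ be large and $m=p^3$. Give $G=\SO(p+1)$ the bi-invariant metric $-\frac12\tr(XY)$, and let $\bar M=G^m$ carry the product metric. Then $\dim\bar M\le p^5$ and $\overline{\Ric}=\frac{p-1}2\bar g$. For a bi-invariant metric one has $\bar R(X,Y)=-\frac14\ad[X,Y]$, which implies $|\overline{\Rm}|=|\overline{\Ric}|$. So both norms are at most $\frac12p^{7/2}$.

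Fix orthonormal vectors $x_0,x_1\in\R^{p+1}$ and put
\[
 f(g_1,\dots,g_m)=\la g_1\cdots g_mx_0,x_1\ra,\qquad M=f^{-1}(0).
\]
The tuples $(k_0,\dots,k_m)\in G^{m+1}$ with $k_0x_1=x_1$ and $k_mx_0=x_0$ act isometrically on $\bar M$ by $g_i\mapsto k_{i-1}g_ik_i^{-1}$, and they preserve $f$. The action is transitive on $M$. Indeed, given a point of $M$, choose $k_0$ fixing $x_1$ with $k_0g_1\cdots g_mx_0=x_0$, and set $k_i=k_0g_1\cdots g_i$. This moves the point to the identity.

At the identity we have $df(X)=\sum_i\la X_ix_0,x_1\ra$, so $|df|^2=m$. In particular, $M$ is a compact homogeneous hypersurface. Let $u_i$ and $v_i$ be the components of $X_ix_0$ and $X_ix_1$ in $\{x_0,x_1\}^\perp\cong\R^{p-1}$. Their entries form part of an orthonormal coordinate system on $\ker df$. Differentiating along the geodesic $(\exp tX_i)_i$ gives
\[
 \nabla^2f(X,X)=-\sum_{i,j}W_{ij}\la v_i,u_j\ra,
\]
where $W_{ij}$ equals $2$, $1$ or $0$ according as $i<j$, $i=j$ or $i>j$. So the nonzero principal curvatures of $M$ are $\pm\frac1{2\sqrt m}$ times the singular values of $W$, each repeated $p-1$ times. Since $|W|^2=2m^2-m$, we obtain
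\[
 \tr h=0,\qquad|h|^2=(p-1)(m-\tfrac12)\ge\tfrac12p^4,\qquad|h^2|\le|h|_{\op}|h|\le p^{7/2}.
\]
By the Gauss equation,
\begin{align*}
 |\Ric|&\le|\overline{\Ric}|+|\overline{\Rm}|+|h^2|\le2p^{7/2},\\
 |\Rm|&\ge\big(2|h|^4-2|h^2|^2\big)^{1/2}-|\overline{\Rm}|\ge\tfrac12p^4
\end{align*}
for large $p$. Hence $|\Rm|\ge\frac14\sqrt p\,|\Ric|$, and $\Ric\ne0$ by Theorem \ref{main:gap}.

For large $n$ take $p=\lfloor n^{1/5}\rfloor$, and multiply $M$ by a flat torus to reach dimension $n$. For the finitely many remaining $n$ use round spheres and decrease $c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:lower}\,\textup{(b)}]
Scale the example from (a) so that $|\Rm|=1$ and $|\Ric|\le\eps:=Cn^{-1/10}$, and start the Ricci flow there. Since the space is compact and homogeneous,
\[
 \tfrac d{dt}|\Ric|^2\le-2|\nabla\Ric|^2+4|\Rm||\Ric|^2,\qquad
 \big|\tfrac d{dt}|\Rm|^2\big|\lesssim|\nabla\Ric|^2+|\Ric||\Rm|^2 .
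\]
For the second inequality, recall that $\partial_t\Rm$ consists of second derivatives of $\Ric$ and of single contractions of $\Ric$ with $\Rm$. One integrates by parts once and uses $|\dv\Rm|\le2|\nabla\Ric|$.

As long as $|\Rm|\le2$, the first inequality gives $|\Ric|^2\le\eps^2e^{8t}$ and $\int_0^t|\nabla\Ric|^2\le\eps^2e^{8t}$. The second then gives
\[
 \big||\Rm|^2-1\big|\lesssim\eps^2e^{8t}+\eps e^{4t}.
\]
So there is an absolute constant $c_2>0$ with the following property: for as long as $\eps e^{4t}\le c_2$, the flow exists and satisfies
\[
 \tfrac12\le|\Rm(g(t))|\le2,\qquad\scal(g(t))-\scal(g(0))\le\eps^2e^{8t}.
\]
If $\eps e^{12A}>c_2$, then $e^{24A}B\ge c_2^2\eps^{-2}$ and we are done. Otherwise we apply the assumed estimate on $[0,3A]$. Its first term equals $\frac13$, so $\frac12\le B\eps^2e^{24A}$. In both cases $e^{24A}B\ge cn^{1/5}$.
\end{proof}

\end{document}
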